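# BÄCKLUND TRANSFORMATIONS AND THE CLASSIFICATION OF THE INTEGRABLE BOUNDARY-VALUE PROBLEMS FOR THE EQUATION $u_{xx}-u_{tt}=e^u-e^{-2u}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** All local boundary conditions of any order that admit a reflection matrix rational in the spectral parameter are found for the Tzitzéica (Bullough–Dodd–Zhiber–Shabat) equation. Those without first integrals have odd order $2n+1$ and form three families with $n+1$ parameters. The conditions of order at most three are written out, and the elimination problem of Sharipov and Yamilov is settled.

## 1. Introduction.

A boundary usually destroys the integrability of a soliton equation. Following Sklyanin [1] and Habibullin [2], one calls a boundary condition integrable if it admits a reflection matrix, which intertwines the Lax operators of a solution and of its mirror image. For the equation
$$u_{xx}-u_{tt}=e^u-e^{-2u}\tag{1.1}$$
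Sharipov and Yamilov [3] proposed to find such a condition in the form
$$R(e^u,u_x,u_t,u_{xt})\big|_{x=0}=0.\tag{1.2}$$
They joined a solution to its mirror image by two Bäcklund transformations, constructed finite-gap solutions with this property, and reduced the search for $R$ to an elimination problem, which they left open. The integrable conditions of the form $u_x=F(u)$ were found later [4, 5]:
$$u_x=c_0e^{-u}\quad(\epsilon=0),\qquad (u_x-\epsilon e^{-u})^2=(1+\epsilon c_0)e^u\quad(\epsilon=\pm1).\tag{1.3}$$

In this paper we find all integrable conditions that are polynomial in $e^u$ and the derivatives of $u$, with no bound on the order. Those without first integrals correspond bijectively to the **labels**
$$(\epsilon;c_0,\dots,c_n),\qquad n\ge0,\quad \epsilon\in\{0,1,-1\},\quad c_j\in\mathbb C,\quad 1+\epsilon c_j\ne0,\tag{1.4}$$
where the $c_j$ are unordered and may repeat. The condition with label (1.4) has order $2n+1$.

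In section 2 we attach a label to every integrable condition. In section 3 we show that the Bäcklund transformation adds or removes one entry of the label, and deduce the classification. Section 4 gives the conditions of orders two and three. In section 5 we show that the two transformations of [3] imply no relation (1.2) by themselves. The nonstationary finite-gap solutions of [3] turn out to satisfy a particular condition (1.3).

Conditions of higher order have been approached before. Infinite series of them are known for the sine-Gordon and nonlinear Schrödinger equations [2], and the former was coupled to a boundary oscillator in [6]. For quantum Toda theories with a prescribed form of the boundary term, [7] gives the relations that the boundary operators must obey. For the type $a_2^{(2)}$, which corresponds to (1.1), reflection matrices over the Askey–Wilson algebra are constructed in [8].

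Dressing a boundary with a Bäcklund transformation, or defect, is also a known device [2, 9, 10], and the defect for (1.1) is due to Corrigan and Zambon [11]. They suggested in [9] that repeated dressing might give all reflection matrices of the sine-Gordon model. Theorem 1 proves the classical statement of this kind for (1.1) and decides when two dressings give the same condition. We do not consider other notions of integrability.

## 2. Reflection matrices and their labels.

Let $E_{ij}$ be the $3\times3$ matrix units. Put
$$h=E_{11}-E_{33},\quad e_1=E_{12}+E_{23},\quad e_0=\lambda E_{31},\quad J=E_{13}-E_{22}+E_{31},$$
$$M^\dagger(\lambda)=M(1/\lambda)^T,\qquad M^*(\lambda)=JM(-\lambda)^TJ,\qquad f_j=e_j^\dagger .$$
The two anti-involutions commute. With $s=e^{u/2}$, $w=u_x$, $E=se_1+s^{-2}e_0$ and $F=E^\dagger$, the Lax pair of (1.1) is [4, 12]
$$2\psi_x=(-u_th+E+F)\psi,\qquad \psi_t=V\psi,\qquad 2V=-wh+E-F.\tag{2.1}$$
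Here $V^*=-V$ and $E^3=F^{-3}=\lambda$. We give $\lambda^kE_{ij}$ the *weight* $3k+j-i$. It is preserved by $*$ and reversed by $\dagger$. A matrix of weight $j$ commuting with $E$ is a multiple of $E^j$, and one commuting with $F$ is a multiple of $F^{-j}$.

Higher $x$-derivatives can be removed by (1.1). So a *boundary condition* is an irreducible polynomial $R$ over $\mathbb C$ in $y=e^u\neq0$, $w$ and their $t$-derivatives. Its *order* is the highest order of a derivative of $u$ in $R$.

We represent $R$ by its generic solution $(y,w)$, which generates a differential field $\mathbb C\langle y,w\rangle$ of differential transcendence degree one. Conversely, every pair generating such a field is the generic solution of a unique $R$, up to a factor [13, Ch. II]. A *constant* is an element killed by $\partial_t$. A *first integral* is a constant of $\mathbb C\langle y,w\rangle$ outside $\mathbb C$.

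At $x=0$ the mirror solution $u(-x,t)$ has the Lax matrix $-V^\dagger$. The condition is called *integrable* if
$$K_t=-V^\dagger K-KV\tag{2.2}$$
has a solution with $\det K\not\equiv0$ that is rational in $\lambda$ over $\mathbb C\langle s,w\rangle$. The poles of $K$ are constants, since otherwise $\partial_t$ would raise their order. So $K$ may be taken polynomial. On a segment with transition matrix $T$ and reflection matrices $K_1,K_2$ at the ends, $\operatorname{tr}(K_1^{-1}T^\dagger K_2T)$ is conserved for all $\lambda$, as in [1].

**Lemma 1.** *Over any differential extension of $\mathbb C\langle s,w\rangle$, a Laurent polynomial solution of $M_t=[V,M]$ is a scalar with constant coefficients.*

*Proof.* The trace is constant, so suppose that $M\neq0$ is traceless. Its top component commutes with $E$ and equals $\mu E^j$ with $3\nmid j$. Since $2E_t=u_t[h,E]$, the equation in weight $j$ is
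$$2\mu_tE^j+\mu(u_t+w)[h,E^j]=[E,M_{j-1}].$$
Multiplying by $E^{-j}$ and taking the trace gives $\mu_t=0$. As $[h,E^j]\ne0$, the sum $u_t+w$ is rational in $s$ and the coefficients of $M$. The bottom component gives the same for $u_t-w$. So $s$ and these coefficients generate a differential field of finite transcendence degree containing $y$ and $w$, a contradiction. ∎

Call a Laurent polynomial matrix *primitive* if it vanishes at no $\lambda\ne0$. Say that a nondegenerate $M$ has *type* $d$ if $\operatorname{adj}M=dM^*$ for a Laurent polynomial $d$. Taking determinants, one then finds
$$M^*M=MM^*=d(\lambda)d(-\lambda).\tag{2.3}$$
Types multiply under products, and $M^\dagger$ has type $d(1/\lambda)$. A primitive $M$ has rank one at each nonzero root of $d$.

**Lemma 2.** *Suppose that (2.2) has a nondegenerate polynomial solution over some differential extension. Then it has a unique primitive solution of the form*
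$$K=1-2ae_1+2be_0+(\text{weights}\ge2),\tag{2.4}$$
*and this solution is defined over $\mathbb C\langle s,w\rangle$. It has a polynomial type $d$ with constant coefficients and $d(0)=1$. With $N=\deg_\lambda K$,*
$$w=as+bs^{-2},\qquad \lambda^NK^\dagger=\delta K,\quad\delta=\pm1.\tag{2.5}$$

*Proof.* The coefficients of $\det K$ are constants, and hence so are the zeros of $K$. Dividing them out makes $K$ primitive. If $K'$ is another solution, Lemma 1 applies to $(\operatorname{adj}K)K'$, so $K'$ is a scalar multiple of $K$. It also applies to $K^*K$, which is therefore scalar.

The bottom component of $K$ is $kF^{-j}$. That of $K^*K$ is then $\pm k^2F^{-2j}$, so $3\mid j$. Also $k^3$ is a coefficient of $\det K$, so $k$ is constant. Dividing by $k\lambda^{j/3}$ makes the bottom component $1$. Since $K^*K$ is scalar, the component of weight one changes sign under $*$, which gives (2.4).

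The weight zero part of (2.2) is the first equation (2.5). The second holds because $K^\dagger$ also solves (2.2). The function $d=\det K/(K^*K)$ has no poles, since $K^*$ is primitive and $K(0)$ is unipotent.

Finally, let $K$ be defined over $\mathcal L\supset\mathcal F=\mathbb C\langle s,w\rangle$. The ring $\mathcal L\otimes_{\mathcal F}\mathcal L$ is reduced and its minimal primes are differential. By uniqueness, $K\otimes1=1\otimes K$ modulo each of them. So $K$ is defined over $\mathcal F$. ∎

Let $N_\pm$ be the multiplicities of the roots $\pm1$ of $d$. Comparing types in (2.5) gives $(-\lambda)^Nd(1/\lambda)=\delta d(\lambda)$. Hence $\deg d=N$, $\delta=(-1)^{N_-}$, and
$$K(\pm1)^T=(-1)^{N_\mp}K(\pm1).\tag{2.6}$$
A skew matrix cannot have rank one. So if one of $N_\pm$ is odd, the other is zero. Therefore
$$d=(1-\epsilon\lambda)\prod_j(1-2c_j\lambda+\lambda^2),\qquad \epsilon\in\{0,\pm1\},\quad 1+\epsilon c_j\ne0 .$$

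The **label** of the condition consists of $\epsilon$ and the list of these $c_j$, *with one extra zero adjoined if $JK(i)$ is not a scalar matrix*. If $JK(i)$ is scalar, then $K(i)$ is invertible and no $c_j$ vanishes. Thus $JK(\pm i)$ is nonscalar exactly when $0$ occurs in the list, and the label determines $d$. Changing the sign of $s$ conjugates $K$ by $\operatorname{diag}(1,-1,1)$ and preserves the label.

For $z\in\mathbb C^\times$, an *invariant line at $z$* is a line, over some differential extension, preserved by $\partial_t-V(z)$. For the line through $\ell=(p,1,q)^T$ this means
$$2p_t=s-wp-\frac{q}{zs^2}+sp(p-q),\qquad 2q_t=-s+wq+\frac{zp}{s^2}+sq(p-q).\tag{2.7}$$
It follows that
$$(2pq)_t=s(p-q)(2pq-1)+s^{-2}(zp^2-q^2/z).\tag{2.8}$$

Put $\xi_1=e_1-f_1-ah$ and $\xi_0=e_0-f_0-bh$, so that $2V=s\xi_1+s^{-2}\xi_0$. Write $\xi\cdot K=\xi^\dagger K+K\xi$. Let $m$ be the transcendence degree of the field $\mathbb C(K)$ generated by the coefficients of $K$.

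**Lemma 3.** *For an integrable condition, $s$ is differentially transcendental. Let $L$ be $\mathbb C(K)$, or $\mathbb C(K,p,q)$ for a solution of (2.7). Then $L$ is linearly disjoint from $\mathbb C\langle s\rangle$ over $\mathbb C$. It has derivations $X_0,X_1$ with $X_jK=-\xi_j\cdot K$ and, in the second case, $X_j\ell\equiv\xi_j(z)\ell \pmod\ell$. The order of the condition is $m+1$.*

*Proof.* By (2.2), (2.5) and (2.7), the generators of $L$ satisfy a closed system $2\partial_t=sX_1+s^{-2}X_0$, where $X_0,X_1$ are polynomial vector fields over $\mathbb C$. So $\mathbb C\langle s,w\rangle=\mathbb C\langle s\rangle(K)$ has finite transcendence degree over $\mathbb C\langle s\rangle$. This proves the first claim.

Let $I$ be the ideal of relations among the generators over $\mathbb C\langle s\rangle$. It is stable under $2\partial+sX_1+s^{-2}X_0$, where $\partial$ differentiates the coefficients. If $G$ belongs to its reduced Gröbner basis, then $\partial G$ contains only standard monomials. Hence $-2\partial G$ is the normal form of $(sX_1+s^{-2}X_0)G$.

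Suppose that the coefficients of the basis are not all in $\mathbb C$, and let $s^{(r)}$ be the highest derivative in them. Then some $\partial G$ involves $s^{(r+1)}$, while the normal forms do not. So the basis is defined over $\mathbb C$, which is linear disjointness. Now $\partial G=0$, and the independence of $s$ and $s^{-2}$ gives $X_jG\in I$. Thus $X_0,X_1$ act on $L$. Separating $s$ and $s^{-2}$ in (2.2) and (2.7) gives the stated formulas.

It follows that $w,\dots,w^{(m-1)}$ are independent over $\mathbb C\langle y\rangle$. The elements $w,\dots,w^{(m)}$ lie in $\mathbb C(K,s,\dots,s^{(m)})$, so they are dependent over $\mathbb C(y,\dots,y^{(m)})$. Their irreducible relation is $R$, and it has order $m+1$. ∎

The next lemma recovers the list of [4, 5] and supplies its labels.

**Lemma 4.** *The integrable conditions with $m=0$ are the conditions (1.3) with $1+\epsilon c_0\neq0$. Their labels are $(\epsilon;c_0)$. If $N\le1$, then $m=0$.*

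*Proof.* For $K$ over $\mathbb C$, equation (2.2) means $\xi_0\cdot K=\xi_1\cdot K=0$. In entries,
$$K=\begin{pmatrix}k_1&k_2&k_3\\k_4&k_5&k_2\\k_6&k_4&k_1\end{pmatrix},\qquad
\begin{aligned}&k_4=b\lambda k_2,\quad bk_4=\lambda k_2,\quad 2ak_1+k_2+k_4=0,\\&2b\lambda k_1=\lambda^2k_3+k_6,\\&k_5=k_1-k_3-ak_2=k_1-k_6-ak_4.\end{aligned}$$
Since $k_2(0)=-2a$, we get $a(b^2-1)=0$. For $a=0$, $b=c_0$, $\epsilon=0$, a solution is given by
$$k_1=1+\lambda^2,\qquad k_2=0,\qquad k_3=2c_0\lambda .$$
For $b=\epsilon=\pm1$ and $a^2=1+\epsilon c_0\ne0$, put $\nu=\epsilon\lambda$. A solution is given by
$$k_1=(1+\nu)(1+\nu^2),\qquad k_2=-2a(1+\nu^2),\qquad k_3=2\nu(1+\nu)+2a^2(1-\nu).$$

In both cases the identity $k_1k_5-k_2k_4=d(\lambda)k_1(-\lambda)$ yields $d=(1-\epsilon\lambda)(1-2c_0\lambda+\lambda^2)$, and $K(i)=k_3(i)J$. For $c_0\ne0$ this matrix is primitive. For $c_0=0$ one divides $K$ and $d$ by $1+\lambda^2$, after which $k_1(i)\ne0$ and $JK(i)$ is nonscalar. Either way the label is $(\epsilon;c_0)$.

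By (2.3) and (2.4), $K(0)=\exp(-2ae_1)$. If $N=0$, then (2.5) gives $K=1$. If $N=1$, then $K=K(0)+\delta\lambda K(0)^T$. At the root of $d$ this equals $K(0)+K(0)^T$ and has rank one, so $a^2=1$. ∎

## 3. The Bäcklund transformation of boundary conditions.

Call an invariant line *regular* if it is spanned by $\ell=(p,1,q)^T$ with $\rho^2:=2pq-1\ne0$.

If $m>0$, every invariant line is regular. Indeed, if the middle component vanishes, (2.1) gives $\psi_1=\psi_3$ and $2w=-(z+1/z)s^{-2}$. If $2pq=1$, then (2.8) gives $p,q\in\mathbb C^\times$, and (2.7) expresses $w$ through $s$. In both cases $w\in\mathbb C(s)$, so $m=0$.

For a regular line put $S=2\rho^{-2}\ell\ell^TJ-1$. One has $S^2=1$, $S^*=S$ and $S=\exp(2qf_1)\rho^{-2h}\exp(-2pe_1)$. Define
$$B=\Big(1+\frac\lambda zS\Big)\exp(2pe_1)\rho^h=\exp(2pe_1)\rho^h+\frac\lambda z\exp(2qf_1)\rho^{-h}.\tag{3.1}$$
This matrix has type $1-\lambda/z$. Both $\operatorname{im}B(z)$ and $\ker B^*(z)$ are spanned by $\ell$. The matrix $B^*$ is again of the form (3.1), with $(z,p,q,\rho)$ replaced by $(-z,-p/\rho,-q/\rho,1/\rho)$.

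Up to gauge, $B$ is the Bäcklund matrix of [3]. It realizes Tzitzéica's transformation $e^{\tilde u}=(2pq-1)e^u$ [14]. We write $c=(z+1/z)/2$.

**Lemma 5.** *The matrix $\tilde V=B^{-1}(VB-B_t)$ has the form (2.1) with*
$$\tilde s=\rho s,\qquad \tilde w=w-(p+q)s+\frac{zp^2+q^2/z}{\rho^2s^2}.\tag{3.2}$$
*If $(s,w)$ defines an integrable condition, so does $(\tilde s,\tilde w)$. The matrix $\tilde K=\lambda zB^\dagger KB$ solves its equation (2.2), has type $(1-2c\lambda+\lambda^2)d$, and has the form (2.4) with*
$$\tilde a=(a-p-q)/\rho,\qquad \tilde b=\rho^2b+zp^2+q^2/z.\tag{3.3}$$

*Proof.* We have $B^{-1}=B^*/(1-\lambda^2/z^2)$, so $\tilde V$ is traceless and $\tilde V^*=-\tilde V$. At $\lambda=z$ the columns of $VB-B_t$ are multiples of $\ell$. Hence $\tilde V$ has no pole at $z$, and by symmetry none at $-z$.

The bottom component of $B$ is $\rho^h$ and the top one is $\lambda\rho^{-h}/z$. Expanding at $0$ and $\infty$ shows that $2\tilde V$ has only the weights $-1,0,1$. Its extreme components are $-\rho^{-h}F\rho^h$ and $\rho^hE\rho^{-h}$, which gives $\tilde s=\rho s$. Weight zero gives
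$$\tilde w=w-2ps+\frac{2q^2}{z\rho^2s^2}+\frac{2\rho_t}{\rho},$$
and this is (3.2) by (2.8).

The inverse transformation is given by $B^*$. So $\mathbb C\langle s,w\rangle(p,q,\rho)=\mathbb C\langle\tilde s,\tilde w\rangle(p,q,\rho)$, and the differential transcendence degree remains one. The claims about $\tilde K$ follow by multiplication, and Lemma 2 gives integrability. ∎

Call a regular line *admissible* if $B^\dagger(z)K(z)\ell\ne0$. The matrix $B^\dagger(z)$ is invertible for $z^4\ne1$. It equals $B(z)^T$ for $z^2=1$ and $JB^*(z)J$ for $z^2=-1$. So admissibility means
$$K(z)\ell\ne0\ \ (z^4\ne1),\qquad \ell^TK(z)\ell\ne0\ \ (z^2=1),\qquad JK(z)\ell\wedge\ell\ne0\ \ (z^2=-1).\tag{3.4}$$

The next lemma adapts the usual splitting of rational loops into simple factors (see [15]) to the symmetry (2.5).

**Lemma 6.** (a) *The matrix $\tilde K$ is primitive if and only if the line is admissible. In that case the new label is the old one with $c$ adjoined.*

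(b) *Suppose that an integrable condition has $m>0$ and that its type is divisible by $1-2c\lambda+\lambda^2$. Then it is the transform of an integrable condition by an admissible line at $z$.*

*Proof.* Let $M$ be primitive of type $d_M$. We need two facts.

(i) *If $M(z)\ell\ne0$, then $MB$ is primitive.* The only possible zero is $-z$. If $M(-z)B(-z)=0$, then $B^*(z)M^*(z)=0$, so $\ell$ spans the image of $M^*(z)$. The scalar matrix $M(z)M^*(z)$ is then singular, hence zero. This gives $M(z)\ell=0$.

(ii) *If $d_M(z)=0$ and $\ker M(z)=\ker B(z)$, then $MB^{-1}$ is a primitive Laurent polynomial.* Indeed, $\operatorname{im}B^*(z)\subset\ker M(z)$ and $\operatorname{im}B^*(-z)=\operatorname{im}M^*(-z)\subset\ker M(-z)$ by (2.3). So $MB^*$ vanishes at $\pm z$. A zero of $MB^{-1}$ would be a zero of $M$.

(a) Admissibility means $\tilde K(z)\ne0$, so it is necessary. For sufficiency apply (i) to $M=K$ and then to $M=(KB)^\dagger$.

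If $z^2\ne-1$, then $J\tilde K(i)$ is proportional to $B(i)^{-1}JK(i)B(i)$. If $z^2=-1$, then $JK(i)$ is nonscalar by (3.4), and $J\tilde K(i)$ has rank one. So the extra zero occurs in both labels or in neither.

(b) Mark the given data with tildes. By (2.2), $\operatorname{im}\tilde K^*(-z)$ is an invariant line at $-z$, and it is regular. Let $B^*$ be its matrix (3.1), and let $V$ be the transform of $\tilde V$. Then $B$ transforms $V$ into $\tilde V$, its line $\ell$ is invariant at $z$, and $\ker B(z)=\ker\tilde K(z)$.

By (ii), $M=\tilde KB^{-1}$ is primitive. Its type vanishes at $1/z$, so $M^\dagger(z)$ has rank one. Since $B^\dagger M^\dagger$ is proportional to $\tilde K$, the kernel of $M^\dagger(z)$ is $\ker\tilde K(z)$. Applying (ii) again, we see that
$$K=(\lambda zB^\dagger)^{-1}\tilde KB^{-1}$$
is a primitive Laurent polynomial. It solves (2.2) for $V$ and has bottom component $1$. The line is admissible by (a). ∎

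It remains to show that special choices of the line produce no further conditions. We use iterated brackets, as in the accessibility argument of control theory.

**Lemma 7.** *For an admissible line, $p$ and $q$ are algebraically independent over $\mathbb C\langle s,w\rangle$, and $\tilde m=m+2$.*

*Proof.* Let $\mathfrak g=\{\xi\in\mathfrak{sl}_3[\lambda^{\pm1}]:\xi^*=-\xi\}$. This is the twisted loop algebra of type $A_2^{(2)}$. Its part of weight zero is $\mathbb Ch$, and its part of positive weight is generated by $e_0,e_1$ [16, §8.3].

Put $L=\mathbb C(K,p,q)$. Let $\mathcal A$ be the $L$-space of those $\xi\in\mathfrak g\otimes L$ for which $L$ has a $\mathbb C$-derivation $X_\xi$ with
$$X_\xi K=-\xi\cdot K,\qquad X_\xi\ell\equiv\xi(z)\ell\pmod\ell .$$
By Lemma 3 it contains $\xi_0$ and $\xi_1$, whose top components are $e_0$ and $e_1$. Commuting derivations shows that with $\xi,\eta$ it contains $X_\xi\eta-X_\eta\xi-[\xi,\eta]$. If $\xi,\eta$ have positive top weights $j,k$, only the last term contributes in weight $j+k$. By induction on the weight,
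$$\mathfrak g\otimes L=\mathcal A+\mathfrak g_{\le0}\otimes L .$$

Suppose that $\xi\cdot K=0$, and decompose $\xi=\eta+\zeta$ accordingly. By (2.4), $\zeta\cdot K=X_\eta K$ has only positive weights. But if $\zeta\ne0$, the bottom component of $\zeta\cdot K$ is that of $\zeta$, doubled when its weight is zero. So $\zeta=0$. Thus every $\xi\in\mathfrak g\otimes L$ with $\xi\cdot K=0$ gives a derivation of $L$ over $\mathbb C(K)$.

We construct enough such elements. For any Laurent polynomial matrix $A$ over $L$, the matrix $\eta=AK-A^\dagger K^\dagger$ satisfies $\eta\cdot K=0$ by (2.5). This equation reads $\eta^\dagger=-K\eta K^{-1}$, so it also holds for $\eta^*$ and for the scalar $\operatorname{tr}\eta$. We may therefore take for $\xi$ the traceless part of $\eta-\eta^*$.

Choose $A(z)=A_0$ arbitrarily, and let $A$ vanish at the other points of the set $\{\pm z,\pm1/z\}$. Then $\xi(z)\ell$ is given modulo $\ell$ as follows.

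- For $z^4\ne1$ it is $A_0K(z)\ell$, which is arbitrary.
- For $z^2=1$ the matrix $K(z)$ is symmetric by (2.6) and (3.4), and we get $(A_0-A_0^T)K(z)\ell$. These vectors fill the plane $\psi^TK(z)\ell=0$, which is complementary to $\ell$.
- For $z^2=-1$ it is $A_0K(z)\ell+JK(z)A_0J\ell$. The vectors $J\ell$ and $K(z)\ell$ are independent, so we may take $A_0J\ell=0$ and $A_0K(z)\ell$ arbitrary.

So $L$ has two independent derivations over $\mathbb C(K)$, and $p,q$ are independent over $\mathbb C(K)$. By Lemma 3 they are independent over $\mathbb C\langle s,w\rangle$.

Finally, $\tilde K$ is rational in $K,p,q,\rho$. Conversely, $\operatorname{im}\tilde K^*(-z)$ determines $B$ up to the sign of $\rho$, and then $K$. Hence $\tilde m=m+2$. ∎

**Theorem 1.** *The label is a bijection from the integrable boundary conditions without first integrals onto the set (1.4). The condition with label $(\epsilon;c_0,\dots,c_n)$ has order $2n+1$.*

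*Number the entries in any way such that $c_0=0$ if zero occurs among them. Then the condition is obtained from (1.3) by $n$ transformations (3.2) with $z_j+1/z_j=2c_j$, each using the generic solution of (2.7).*

*Any other integrable condition is one of these, taken over a larger field of constants. Its order is $2n+1+\operatorname{trdeg}_{\mathbb C}\mathbb C(c_0,\dots,c_n)$.*

*Proof.* Consider first the conditions with $d\in\mathbb C[\lambda]$. They include all those without first integrals.

*Order.* If $m=0$, the list has one entry by Lemma 4. If $m>0$, then $N\ge2$, so $d$ has a factor $1-2c\lambda+\lambda^2$. Lemmas 6 and 7 give a condition with $m$ smaller by two and with $c$ removed from the list. By induction $m=2n$.

*Uniqueness.* For $n=0$ use Lemma 4. Two conditions with the same label and $n>0$ have the same $d$, so we can apply Lemma 6(b) to both with the same $z$. The resulting conditions coincide by induction. By Lemma 7, both original conditions are recovered by adjoining independent $p,q$ subject to (2.7) and applying (3.2). The sign of $s$ is immaterial, because $(s,p,q)\mapsto(-s,-p,-q)$ preserves (2.7), $\tilde s^2$ and $\tilde w$. So the two conditions coincide.

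*Existence.* Start from $(\epsilon;c_0)$ and adjoin independent $p,q$ at each step. By Lemma 6(a) it suffices to check (3.4) for a generic $\ell$. For $z^4\neq1$ it holds since $K(z)\ne0$. For $z=c=\pm1$ we have $\epsilon\ne-z$, so $K(z)$ is symmetric by (2.6). For $z=\pm i$ we have $c_0=0$, so $JK(z)$ is nonscalar.

*First integrals.* All the arguments hold over any algebraically closed field of constants $C\supset\mathbb C$. If a condition with $d\in\mathbb C[\lambda]$ had a first integral $k$, passing to $C=\overline{\mathbb C(k)}$ would lower $m$ by one and keep the label. This contradicts $m=2n$. For an arbitrary integrable condition take $C=\overline{\mathbb C(c_0,\dots,c_n)}$. Passing to $C$ lowers $m$ by $\operatorname{trdeg}C$, which gives the last assertion. ∎

## 4. On the explicit form of the conditions of low order.

**Theorem 2.** *No Dirichlet condition is integrable. The integrable conditions of order one are (1.3). Those of order two are*
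$$u_{xt}+u_xu_t=0,\qquad 2u_{xt}-u_xu_t\pm3e^{-u}u_t=0,\tag{4.1}$$
*which are the results of eliminating $c_0$ from (1.3). Those of order three without first integrals are given by*
$$u_x=ae^{u/2}+be^{-u},\qquad a_t=\tfrac12ge^{-u},\qquad b_t=ge^{u/2},\tag{4.2}$$
*where for $\epsilon=0$*
$$g^2=a^2(b^2-1)-2(b+c_0)(b+c_1),\tag{4.3}$$
*and for $\epsilon=\pm1$, with $\kappa^2=8\epsilon(c_0+\epsilon)(c_1+\epsilon)\neq0$,*
$$g^2=a^2(b^2-1)-2(b+\epsilon)(b+\epsilon+c_0+c_1)+\kappa(b+\epsilon)^{3/2}.\tag{4.4}$$

*Proof.* By Theorem 1 the order is positive, and order one gives (1.3). Order two forces $n=0$ with $c_0$ a first integral. Differentiating $c_0$ gives (4.1).

For order three, transform a condition (1.3) whose coefficients in (2.5) are $a_0,b_0$. Take $z+1/z=2c_1$ and omit the tildes, so that
$$a=(a_0-p-q)/\rho,\qquad b=b_0\rho^2+zp^2+q^2/z .$$
In terms of the new $s$, the system (2.7) is $2\partial_t=sX_1+s^{-2}X_0$ with
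$$X_1(p,q,\rho)=(-\rho-ap,\ \rho+aq,\ p-q),\qquad X_0(p,q)=\rho^2(-b_0p-q/z,\ b_0q+zp).$$
Hence $X_1a=X_0b=0$, $X_0a=g$ and $X_1b=2g$, where
$$g=b_0\rho(p-q)-\rho(zp-q/z)-a(zp^2-q^2/z).$$
This is (4.2).

Let $\epsilon=0$, so that $a_0=0$ and $b_0=c_0$. Put
$$\theta=a^2-2,\quad T=\theta\rho^2-1,\quad W=\rho(p-q),\quad k=c_0+c_1(a^2-1),\quad l=\tfrac a2(z-1/z).$$
From $p+q=-a\rho$ we get
$$T^2-\theta W^2=1,\qquad \theta(b+c_1)-k=kT-\theta lW,\qquad g=kW-lT .$$
Therefore $(\theta(b+c_1)-k)^2-\theta g^2=k^2-\theta l^2$, which is (4.3).

Let $\epsilon=\pm1$, so that $b_0=\epsilon$ and $a_0^2=1+\epsilon c_0$. Put $\mu_\pm=(zp\pm\epsilon q)/\sqrt z$ and $\kappa_\pm=(1\pm\epsilon z)/(2\sqrt z)$. Then $2\kappa_\pm^2=c_1\pm\epsilon$, and
$$b+\epsilon=\mu_+^2,\qquad g=\mu_+(2\epsilon\kappa_-\rho-a\mu_-),$$
$$a\rho+\kappa_-\mu_-=a_0-\kappa_+\mu_+,\qquad \mu_-^2+2\epsilon\rho^2=\mu_+^2-2\epsilon .$$
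Therefore
$$(g/\mu_+)^2+2\epsilon(a_0-\kappa_+\mu_+)^2=(a^2+2\epsilon\kappa_-^2)(\mu_+^2-2\epsilon).$$
This is (4.4) with $\kappa=4\epsilon a_0\kappa_+$. In both cases $a$ and $b$ satisfy no further relation, since the order is three. ∎

To write these conditions in terms of $u$ alone, note that (4.2) gives
$$a=e^{-u/2}(u_x-be^{-u}),\qquad 3g=e^{u/2}(2u_{xt}-u_xu_t+3be^{-u}u_t).$$
After this substitution, (4.3) or (4.4) defines $b$ as an algebraic function of $e^u,u_x,u_t,u_{xt}$. The boundary condition is then
$$3(e^{-u}b)_t=2u_{xt}-u_xu_t .$$
It conserves energy, because $u_xu_t=(2ae^{u/2}-be^{-u})_t$. The surface (4.3) is of the Askey–Wilson type, whose quantum version underlies the matrices of [8].

## 5. On the mirror-symmetric solutions.

The scheme of [3] rests on the diagram
$$v\longrightarrow u\longleftarrow\hat v,\qquad \hat v(x,t)=v(-x,t).\tag{5.1}$$
The arrows are Bäcklund transformations with opposite parameters, which are $\pm1$ in the normalization (2.1). The polynomial (1.2) was to be found by eliminating $u$.

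We recall the facts needed about the finite-gap solutions of [3]; see [17]. The spectral curve has an involution $\sigma$ covering $\lambda\mapsto-\lambda$, with fixed points $P_\pm$ and local parameters $1/k_\pm$ there. A solution $v$ is given by a divisor $D$ such that $D+\sigma D-P_+-P_-$ is the divisor of a differential $\omega$ with residues $\pm1$.

The scalar Baker–Akhiezer function $\phi$ has its poles in $D$ and behaves as $e^{k_\pm(x\pm t)/2}(1+O(1/k_\pm))$ at $P_\pm$. It equals $1$ at $x=t=0$. For generic $x,t$, any function with poles in $D$ and the same exponentials times bounded factors is a multiple of $\phi$. It is the middle component of a solution of (2.1). In particular $\partial_+\partial_-\phi=e^v\phi$, where $\partial_\pm=\partial_x\pm\partial_t$.

In [3, (3.2), (3.3)] the divisor of $\hat v$ is required to satisfy
$$\hat D\cong D+\sigma\Lambda-\Lambda,\qquad z:=\lambda(\Lambda)=\pm1 .\tag{5.2}$$
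The points $\Lambda,\sigma\Lambda$ lie on the real cycle through $P_\pm$, which carries no points of $D$ or $\hat D$.

**Theorem 3.** (a) *No nonzero polynomial relation (1.2) holds for all solutions $v$ that admit a diagram (5.1).*

(b) *A finite-gap solution satisfying (5.2) either is independent of $t$ or satisfies*
$$\big[(e^vv_x+z)^2-e^{3v}\big]_{x=0}=0 .\tag{5.3}$$

*Proof.* (a) Let $u$ be an analytic solution even in $x$, and let $v$ be its transform by a solution $\psi$ of (2.1) at $z=\pm1$. Then $J\psi(-x,t)$ solves (2.1) at $-z$ and transforms $u$ into $\hat v$. So (5.1) holds.

The function $u(0,t)$ and the initial values of $p,q$ are arbitrary. Hence any relation valid for all these $v$ holds for the generic solution of the condition $(0;0,z)$. That condition has order three, so there is no relation (1.2).

(b) Let $f$ have divisor $\hat D+\Lambda-D-\sigma\Lambda$, with $f(P_+)=1$ and $f(P_-)=\eta$. Since $f(P)f(\sigma P)=\hat\omega/\omega$, we have $\eta^2=1$. Put $\chi=f\hat\phi$ and $\phi_0=\phi(\Lambda)$, and let $r$ be the residue of $\chi$ at $\sigma\Lambda$. The uniqueness of $\phi$ and the equality $\chi(\Lambda)=0$ give
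$$r\,\partial_+(\chi/r)=\phi_0\,\partial_+(\phi/\phi_0),\qquad r\,\partial_-(\chi/r)=\eta\,\phi_0\,\partial_-(\phi/\phi_0).$$
Comparing leading terms at $P_-$ in the first equation and at $P_+$ in the second, we find $r=\mathrm{const}\cdot\phi_0^\eta$.

If $\eta=1$, then $(\chi-\phi)/\phi_0$ is independent of $x,t$ and equals $f-1\not\equiv0$. This contradicts its exponential behaviour at $P_\pm$. So $\eta=-1$, and
$$e^{\hat v}=\frac{\partial_+\partial_-r}{r}=\frac{2\,\partial_+\phi_0\,\partial_-\phi_0}{\phi_0^2}-e^v=(2pq-1)e^v,$$
where $(p,1,q)^T$ is proportional to the solution of (2.1) at $\Lambda$. Thus a single transformation already takes $v$ to $\hat v$. Differentiating in $x$ by (2.1) shows that $\hat v_x$ is the $\tilde w$ of (3.2).

At $x=0$ we have $\hat v=v$ and $\hat v_x=-v_x$. So $pq=1$, and (2.8) and (3.2) become
$$(p-q)\big(s^3+z(p+q)\big)=0,\qquad 2w=(p+q)s-z(p^2+q^2)s^{-2}.$$
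By analyticity, one of the two factors vanishes identically. If $p=q=\pm1$, then $w=\pm s-zs^{-2}$, which is (5.3). Otherwise $p+q=-zs^3$ and $w=z(s^{-2}-s^4)$, and (2.7) gives $2p_t=s(1-pq)=0$. Then $v$ and $v_x$ are constant on $x=0$, and $v$ is independent of $t$ by uniqueness for the Cauchy problem. ∎

So the nonstationary finite-gap solutions of [3] solve the first-order problem with label $(-z;0)$. By Theorem 2, the first integrable conditions that do not reduce to (1.3) appear one order higher than (1.2). They are (4.2)–(4.4).
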